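\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Cancellation of Diffuse Scattering in Bragg Reflection from Thermal Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reflectivity of a thermal atomic lattice is limited by diffuse scattering. We determine this limit and show that it can be overcome. Within the transfer matrix model, the largest reflection amplitude at optical depth $b$ and Debye-Waller factor $f$ is exactly $C/(1+C)$, with $C=b(1+f)/4$. It is reached by an explicit light shift profile, and it leaves a loss of order $1/b$. We then treat discrete atoms in three dimensions, with all orders of multiple scattering. If the atomic resonances are tuned individually to the instantaneous positions, the diffuse waves can be made to cancel. We prove that the loss of a large sample then falls exponentially with $b$, even for a completely disordered gas. Above a fixed, finite optical depth the reflectivity tends to unity as the sample is made larger and more dilute.
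\end{abstract}

\maketitle

\section{Introduction}

Periodically trapped atoms were predicted to form a photonic stop band by Deutsch \textit{et al.}~\cite{Deutsch}, and Bragg scattering from optical lattices was observed in the same year~\cite{Birkl}. Slama \textit{et al.}~\cite{Slama} reached the regime of multiple reflections with a $1D$ lattice and measured a reflectivity of $30\%$. They traced its saturation to thermal disorder. Atoms away from the Bragg planes scatter diffusely, which keeps the probe out of the lattice and prevents the expected reduction of absorption.

Later work reduced this loss. Schilke \textit{et al.}~\cite{Schilke} obtained $80\%$ by meeting the Bragg condition off resonance, and chains along nanofibers reached $75\%$~\cite{Corzo}. With counterpropagating control fields an unstructured gas also becomes a mirror~\cite{Bajcsy}; the equations for such stationary light~\cite{Iakoupov} give an amplitude $b/(4+b)$ at optical depth $b$. The same fraction is the efficiency of a phased antenna made of randomly placed atoms~\cite{Grankin}. Errors falling faster than $1/b$ are known for \textit{ordered} arrays, whose periodicity cancels the unwanted radiation~\cite{Bettles,Asenjo,Manzoni,Rui}. Position disorder spoils that cancellation~\cite{Manzoni,Solomons}. To our knowledge, no mirror made of a thermal gas has been shown to have a loss falling faster than $1/b$.

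\bigskip

In this work we obtain two improvements. First, we find the exact optimum of the transfer matrix model of Ref.~\cite{Slama}. It exceeds the off-resonant and stationary light schemes and needs no knowledge of the individual positions. It also shows that the $1/b$ law cannot be beaten within that model. Second, and this is our main result, we prove that \textit{the $1/b$ law is not a limit for discrete atoms}. With suitable detunings the loss of a disordered sample is exponentially small. All results are analytical.

We use several known ideas. Bounds from power conservation are established in photonics~\cite{Kuang}. Harrington and Mautz showed that any real current on a multiport scatterer can be made resonant by reactive loads, and used this to optimize backscattering~\cite{Harrington}. Section~\ref{SecOpt} transfers their method to atoms; the related optimization of a memory at known positions is in Ref.~\cite{Manzoni}. Our estimate for random positions uses ridge leverage scores~\cite{Bach}, and is related to random sampling of Helmholtz fields~\cite{Chardon}.

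\bigskip

Section~\ref{Sec1D} solves the one-dimensional problem. Section~\ref{Sec3D} reduces the three-dimensional problem to the synthesis of a radiation pattern. Section~\ref{SecSup} proves the suppression of diffuse scattering, and section~\ref{SecConc} discusses the resources that it requires.

\section{One-dimensional modeling}
\label{Sec1D}

\subsection{Power balance}

Throughout, the probe is weak and monochromatic, with wavenumber $k=2\pi/\lambda$. The resonant cross section is $\sigma_0=6\pi/k^2$, and detunings $\delta=2\Delta/\Gamma$ are given in half linewidths.

Both models will use the following inequality. Let $\mathcal K$ be real, symmetric and positive definite, and suppose that $p^\dagger\mathcal Kp\le\mathrm{Re}\,p^\dagger E$. Then
\begin{equation}\label{Power}
2|E^Tp|\le E^\dagger\mathcal K^{-1}E+|E^T\mathcal K^{-1}E|~.
\end{equation}
To see this, write $p=\frac12\mathcal K^{-1}E+v$. The hypothesis becomes $v^\dagger\mathcal Kv\le\frac14E^\dagger\mathcal K^{-1}E$. Since $\mathcal K$ is real, the Cauchy-Schwarz inequality gives $|E^Tv|\le\frac12E^\dagger\mathcal K^{-1}E$, and Eq.~(\ref{Power}) follows.

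\subsection{Limit of the transfer matrix model}

For an $s$-polarized probe at angle $\beta$ to the lattice axis, set $q=k\cos\beta$. A slice of density $n(z)$ has resonant depth $db=\sigma_0n\,dz/\cos\beta$. The transfer matrices of Refs.~\cite{Deutsch,Slama}, with $i\zeta=-\chi\,db/2$, are equivalent to
\begin{equation}\label{Field}
U(z)=e^{iqz}-\frac12\int e^{iq|z-z'|}p(z')\,db'~,\quad p=\chi U~.
\end{equation}
Here $U$ is the total field, and $\chi=1/(1-i\delta)$ for two-level atoms. The reflection amplitude is $r=-\frac12\int e^{iqz}p\,db$, and $R=|r|^2$. We admit any local response with
\begin{equation}\label{Passive}
\mathrm{Re}\,\chi(z)\ge|\chi(z)|^2~.
\end{equation}
This includes Stark shifts, homogeneous and inhomogeneous broadening, and dressing of the excited state.

Choose the origin so that $\int e^{2iqz}db=fb\ge0$, where $b=\int db$. For a lattice at the Bragg condition $f$ is the Debye-Waller factor.

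\medskip
\noindent\textbf{Result 1.} \textit{For any density profile, the maximum over all responses (\ref{Passive}) is}
\begin{equation}\label{Max1D}
R_{\mathrm{1D}}=\left(\frac{C}{1+C}\right)^2~,\qquad C=\frac{b(1+f)}4~.
\end{equation}
\textit{It is attained by two-level atoms with the detuning}
\begin{equation}\label{Profile}
\delta(z)=-\tan qz+\int_{z'>z}\frac{\sin q(z'-z)\cos qz'}{\cos qz}\,db'~.
\end{equation}

To prove the bound, multiply Eq.~(\ref{Field}) by $p^*$, integrate, and take the real part. Condition (\ref{Passive}) gives $\mathrm{Re}(p^*U)\ge|p|^2$. Hence the hypothesis of Eq.~(\ref{Power}) holds in $L^2(db)$, with $E=e^{iqz}$ and
\[
(\mathcal Kp)(z)=p(z)+\frac12\int\cos q(z-z')\,p(z')\,db'~.
\]
Put $C_\pm=b(1\pm f)/4$ and $\eta_\pm=C_\pm/(1+C_\pm)$. The functions $\cos qz$ and $\sin qz$ are orthogonal eigenfunctions of $\mathcal K$, with squared norms $2C_\pm$ and eigenvalues $1+C_\pm$. The right side of Eq.~(\ref{Power}) is therefore $2(\eta_++\eta_-)+2(\eta_+-\eta_-)$. The left side is $4|r|$, so $|r|\le\eta_+$.

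For attainment, insert $p=\cos qz/(1+C)$ into Eq.~(\ref{Field}). Using $\int\sin q(z-z')\cos qz'\,db'=2C\sin qz$, we find
\[
(1+C)U=e^{iqz}-i\int_{z'>z}\sin q(z'-z)\cos qz'\,db'~.
\]
This says that $U=(1-i\delta)p$ with $\delta$ given by Eq.~(\ref{Profile}). The reflection amplitude is $r=-C/(1+C)$, as claimed.

For many thin layers at the Bragg condition, the profile simplifies to $\delta\simeq-[1+(1+f)b_>/2]\tan qz$, where $b_>$ is the depth behind $z$. The shift is odd about each layer, whereas the Stark shift of the trap is even. It can be produced by coupling the excited state to a metastable level with Rabi frequency $\Omega_0\sin qz$ and two-photon detuning $V\sin2qz$. Eliminating that level gives $\delta=-(\Omega_0^2/4\Gamma V)\tan qz$, and a slowly varying $\Omega_0$ supplies the envelope.

\subsection{Comparison with uniform layers}

We compare Eq.~(\ref{Max1D}) with designs in which $\chi$ is constant across each layer, as in the off-resonant method of Ref.~\cite{Schilke}. We allow the spacing and the detuning to vary arbitrarily from layer to layer, and work in the usual coupled-mode limit of many thin layers.

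With $b$ counted from the back, Eq.~(\ref{Field}) gives for the local reflection coefficient $dr/db=-\frac12\chi(e^{iqz}+re^{-iqz})^2$. Averaging over a layer with Debye-Waller factor $f$, and writing $\rho=|r|$, we obtain
\[
\frac{d\rho}{db}=-\frac12\mathrm{Re}(\chi W)\le\frac{|W|-\mathrm{Re}\,W}4~,
\]
where $W=2\rho+f(e^{i\phi}+\rho^2e^{-i\phi})$ and the phase $\phi$ depends on the layer position. Let $\xi=1-\sqrt{1-f^2}$ and $G=\xi(1-\rho^2)^2/2\rho$. Because $f^2=2\xi-\xi^2$,
\[
\frac{G^2+2G\,\mathrm{Re}\,W-(\mathrm{Im}\,W)^2}{(1-\rho^2)^2}
=\Big[f\cos\phi+\xi\frac{1+\rho^2}{2\rho}\Big]^2 .
\]
It follows that $G+2\,\mathrm{Re}\,W\ge0$ and $|W|\le G+\mathrm{Re}\,W$. Thus $dR/db\le\xi(1-R)^2/4$, which integrates to
\begin{equation}\label{Rigid}
R\le\xi b/(4+\xi b)~.
\end{equation}

Take $b=20$, about the depth of the sample in Ref.~\cite{Slama}, and $f=0.7$. Uniform layers cannot exceed $59\%$, stationary light gives $69\%$, and the profile (\ref{Profile}) gives $80\%$. At large $b$ its loss is smaller than that allowed by Eq.~(\ref{Rigid}) by the factor $(1+f)/2\xi$. This factor is about $3$ for $f=0.7$ and $30$ for $f=0.2$. The remaining loss,
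\begin{equation}\label{Floor}
1-R_{\mathrm{1D}}\simeq\frac{8}{(1+f)b}~,
\end{equation}
cannot be reduced within the model.

\section{Three-dimensional modeling}
\label{Sec3D}

\subsection{Coupled dipoles}

The transfer matrix model lets each atom radiate independently into directions outside the beam. We now drop this assumption. Consider finitely many two-level atoms at distinct, frozen positions $\bm x_j$, with dipoles along a real unit vector $\bm e$.

Far fields are functions of the direction $\bm s$, with inner product $(\bm u|\bm v)=\int\bm u^*\!\cdot\bm v\,d\Omega/4\pi$. A dipole at $\bm x$ radiates the normalized pattern
\[
\bm g_{\bm x}=\sqrt{3/2}\;\bm e_\perp\,g_{\bm x}~,\qquad g_{\bm x}(\bm s)=e^{-ik\bm s\cdot\bm x}~,
\]
where $\bm e_\perp=\bm e-(\bm e\cdot\bm s)\bm s$. A beam with normalized angular spectrum $\bm F$ provides the drive $E_j=(\bm g_{\bm x_j}|\bm F)$. The dipole amplitudes obey the standard equations (see, e.g., Ref.~\cite{Manzoni})
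\begin{equation}\label{Dipoles}
(\gamma-i\delta_j)p_j+\sum_l(K_{jl}+iH_{jl})p_l=E_j~.
\end{equation}
Here $K_{jl}=(\bm g_{\bm x_j}|\bm g_{\bm x_l})$ is the collective decay matrix, and $H$ is the dipole-dipole shift, including the near field. Both are real and symmetric. The parameter $\gamma\ge0$ is an additional homogeneous broadening in units of $\Gamma$.

The matrix $\mathcal K=K+\gamma$ is positive definite even for $\gamma=0$. Indeed, a sum of dipole fields without a far field vanishes everywhere by Rellich's lemma, which the singularities at the distinct $\bm x_j$ exclude. So Eq.~(\ref{Dipoles}) has a unique solution.

The outgoing spectrum is $\bm F-2\sum_jp_j\bm g_{\bm x_j}$. We consider reflection back into the incident spatial mode, whose reversed spectrum is $\bm F(-\bm s)^*$. The amplitude scattered into it is
\[
r=-2E^Tp~.
\]

\subsection{Optimal detunings}
\label{SecOpt}

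\noindent\textbf{Result 2.} \textit{For any positions, the maximum over the detunings $\delta_j\in\mathbb R\cup\{\infty\}$ is}
\begin{equation}\label{Max3D}
\sqrt{R_{\max}}=E^\dagger\mathcal K^{-1}E+|E^T\mathcal K^{-1}E|~.
\end{equation}

Equation~(\ref{Dipoles}) implies $p^\dagger\mathcal Kp=\mathrm{Re}\,p^\dagger E$, so the upper bound is Eq.~(\ref{Power}). For attainment, choose the phase of the beam so that $E^T\mathcal K^{-1}E\ge0$. With $E=E'+iE''$ this implies $E''^T\mathcal K^{-1}E'=0$. Set
\begin{equation}\label{Recipe}
p=\mathcal K^{-1}E'~,\qquad\delta_j=\frac{(Hp)_j-E_j''}{p_j}~,
\end{equation}
with $\delta_j=\infty$ when $p_j=0$. The real and imaginary parts of Eq.~(\ref{Dipoles}) are then both satisfied. The resulting $|r|=2E'^T\mathcal K^{-1}E'$ equals the right side of Eq.~(\ref{Max3D}).

The dipole-dipole shifts have dropped out of the optimum. What remains is the least-squares problem
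\[
\mathcal E=\min_p\Big\{\big\|\bm F-\sum_jp_j\bm g_{\bm x_j}\big\|^2+\gamma|p|^2\Big\}
=1-E^\dagger\mathcal K^{-1}E~,
\]
and Eq.~(\ref{Max3D}) gives
\begin{equation}\label{Loss}
1-R_{\max}\le2\mathcal E~.
\end{equation}
Adding atoms can only decrease $\mathcal E$.

\section{Suppression of diffuse scattering}
\label{SecSup}

\subsection{Reflectivity of a thermal sample}

As the probe we take a Gaussian beam of waist $w\ge2\lambda$, focused at the origin and directed perpendicular to $\bm e$. We use the exact Maxwell mode
\[
\bm F\propto\bm e_\perp F~,\qquad F\propto e^{\kappa\cos\theta}~,\qquad\kappa=k^2w^2/2~,
\]
with $\|F\|=1$. Its direct overlap with the reversed mode is below $10^{-60}$ and is not counted in $r$.

The positions in an ideal thermal gas form a Poisson process, and $\langle\cdot\rangle$ denotes the average over it. We assume only that the density is at least $n_0$ in a ball $B$ of radius $a$ about the focus, with $ka\ge200$. Define
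\[
b_0=2a\sigma_0n_0~,\qquad y=\frac a{10w}~,\qquad P_w=5(1+y)e^{-y^2}~.
\]
The term $P_w$ accounts for the finite aperture. A uniform lattice of Gaussian layers with any $f<1$ satisfies the assumption. If its depth along a diameter is $b$, then $b_0=(1-2f+2f^4-\dots)b>0$, which is $0.60\,b$ for $f=0.2$.

\medskip
\noindent\textbf{Result 3.} \textit{With the detunings (\ref{Recipe}),}
\begin{align}\label{Main1}
1-\langle R_{\max}\rangle\le{}&11\,e^{-b_0/100}+4000\,\frac{\gamma}{b_0}\nonumber\\
&+3\times10^4\,e^{-ka/40}+P_w~.
\end{align}
\textit{If $\gamma=0$ and $b_0\ge10^4$, then also}
\begin{equation}\label{Main2}
1-\langle R_{\max}\rangle\le5\,e^{-ka/70}+P_w~.
\end{equation}

For a large sample with $\gamma=0$, Eq.~(\ref{Main1}) replaces the $1/b$ law by an exponential. In Eq.~(\ref{Main2}) we may hold $b_0$ fixed, put $w=\sqrt{\lambda a}$, and let $a\to\infty$. The loss then vanishes exponentially in $ka$, while the gas becomes arbitrarily dilute, since $n_0/k^3=b_0/(12\pi ka)$.

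The reason is a count of modes. The ball radiates into about $(ka)^2$ modes, while the density $n_0$ puts on average
\begin{equation}\label{Count}
N=b_0(ka)^2/9
\end{equation}
atoms into it. An optically thick sample thus has more adjustable dipoles than radiation channels. The rest of this section turns the count into a proof.

\subsection{Reduction to a single dipole}

The gas contains a uniform Poisson process of density $n_0$ in $B$. Since $\mathcal E$ is monotonic, we keep only these atoms. Define the scalar synthesis error
\[
D_\gamma(u)=\min_p\Big\{\big\|u-\sum_jp_jg_{\bm x_j}\big\|^2+\gamma|p|^2\Big\}~.
\]
It is a quadratic form $(u|Qu)$ with $0\le Q\le1$.

Multiplying a scalar trial solution by $\bm e_\perp$ gives $\mathcal E\le D_\gamma(F)/\|\bm e_\perp F\|^2$. Averaged with the weight $|F|^2$, the quantity $(\bm e\cdot\bm s)^2$ has the same mean as $\frac12\sin^2\theta\le1-\cos\theta$, and the mean of $1-\cos\theta$ is at most $1/2\kappa$. Therefore
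\begin{equation}\label{Scalar}
\mathcal E\le\frac{D_\gamma(F)}{1-(kw)^{-2}}\le1.007\,D_\gamma(F)~.
\end{equation}

The operator $\langle Q\rangle$ commutes with rotations. Hence $\langle Q\rangle=\sum_\ell q_\ell\Pi_\ell$ with $q_\ell\ge0$, where $\Pi_\ell$ projects on the spherical harmonics of degree $\ell$. The expansion $e^{\kappa t}=\sum_\ell(2\ell+1)i_\ell(\kappa)P_\ell(t)$ in modified spherical Bessel functions gives
\[
\|\Pi_\ell F\|^2=(2\ell+1)\,i_\ell(\kappa)^2/i_0(2\kappa)~.
\]
Let $\bm X$ be an auxiliary point with distribution $\propto e^{-X^2/w^2}$, and denote its average by an overbar. Then $\overline{g_{\bm X}(\bm s)g_{\bm X}(\bm s')^*}=e^{-\kappa}e^{\kappa\bm s\cdot\bm s'}$, and the same expansion gives
\[
\overline{\|\Pi_\ell g_{\bm X}\|^2}=(2\ell+1)\,e^{-\kappa}i_\ell(\kappa)~.
\]
Since $0<i_\ell\le i_0$, the ratio of these two weights is at most
\[
e^\kappa i_0(\kappa)/i_0(2\kappa)=e^\kappa/\cosh\kappa<2~.
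\]
Thus $\langle D_\gamma(F)\rangle\le2\,\overline{\langle D_\gamma(g_{\bm X})\rangle}$. The probability of $X>a/10$ is $\mathrm{erfc}\,y+2ye^{-y^2}/\sqrt\pi$, and in that case we use $D_\gamma(g_{\bm X})\le1$. With Eqs.~(\ref{Loss}) and (\ref{Scalar}) we arrive at
\begin{equation}\label{Reduce}
1-\langle R_{\max}\rangle\le4.03\sup_{|\bm x|\le a/10}\langle D_\gamma(g_{\bm x})\rangle+P_w~.
\end{equation}
It remains to show that the gas can imitate one dipole near its center.

\subsection{Number of radiation modes}

The Chebyshev expansion of $e^{-izt}$ on $[-1,1]$ has coefficients of modulus $2|J_\ell(z)|$ for $\ell\ge1$. Shifting the contour in Bessel's integral gives $|J_\ell(z)|\le e^{z\sinh\alpha-\ell\alpha}$ for $z\ge0$ and any $\alpha>0$. Polynomials on the sphere of degree less than $\Lambda$ form a space of dimension $d=\Lambda^2$. For $|\bm x|\le a'$, the pattern $g_{\bm x}$ is therefore within a distance
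\begin{equation}\label{Tail}
\tau=\frac{2\exp(ka'\sinh\alpha-\Lambda\alpha)}{1-e^{-\alpha}}
\end{equation}
of this space.

Let $S_{jl}=(g_{\bm x_j}|g_{\bm x_l})$ be the Gram matrix of any $M$ points in a ball of radius $a'$. Its trace is $M$. By the Eckart-Young theorem, \textit{its eigenvalues other than the $d$ largest sum to at most $M\tau^2$}. The center of the ball is irrelevant, because a translation multiplies all patterns by the same phase function.

\subsection{Exponential dependence on optical depth}

Choose $a'=0.45a$, $\Lambda=\lfloor ka/2\rfloor\ge0.495\,ka$ and $\alpha=0.4$. Then $d\le(ka)^2/4$ and $\tau^2\le37e^{-ka/40}$. Put $\epsilon=50\tau^2$.

We call a \textit{group} a uniform Poisson process with mean number $(ka)^2$ in a ball $B'$ of radius $a'$. Consider one group with $M$ atoms. Let $D^{(j)}$ be the error $D_\epsilon(g_{\bm x_j})$ when only the other atoms of the group are used. The Schur complement formula gives $[(S+\epsilon)^{-1}]_{jj}=1/(\epsilon+D^{(j)})$. Consequently
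\[
\sum_j\frac{D^{(j)}}{\epsilon+D^{(j)}}=\mathrm{tr}\,\frac{S}{S+\epsilon}\le d+\frac{M\tau^2}\epsilon~.
\]

We now average over the group. By the Mecke formula~\cite{Last}, the other atoms seen from one atom of a Poisson process form the same process. Dividing by $\langle M\rangle=(ka)^2$, we get
\[
\frac1{|B'|}\int_{B'}\Big\langle\frac{D_\epsilon(g_{\bm x})}{\epsilon+D_\epsilon(g_{\bm x})}\Big\rangle d^3x\le\frac14+\frac1{50}=0.27~.
\]
At some point $\bm x_0\in B'$ the integrand is at most $0.27$. By Markov's inequality, $D_\epsilon(g_{\bm x_0})\le3\epsilon$ with probability at least $1-\frac43(0.27)=0.64$. In this event we call the group successful. It then synthesizes $g_{\bm x_0}$ with squared residual at most $3\epsilon$ and with $|p|^2\le3$.

We do not need to know where $\bm x_0$ lies. Given any $\bm x$ with $|\bm x|\le a/10$, translate $B'$ so that $\bm x_0$ coincides with $\bm x$. The translated ball lies in $B$, because $a/10+2a'=a$. By Eq.~(\ref{Count}) it holds on average $0.45^3N>b_0(ka)^2/100$ atoms. It therefore contains $m=\lfloor b_0/100\rfloor$ independent groups.

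Let $J$ be the number of successful groups. The probability of $J=0$ is at most $0.36^m\le e^{1-b_0/100}$. If $J\ge1$, we take the mean of the $J$ solutions. Its squared residual is at most $3\epsilon$ by convexity, and $|p|^2\le3/J$ because the groups are disjoint. For the binomial variable $J$,
\[
\Big\langle\frac{\bm 1_{J\ge1}}J\Big\rangle\le\Big\langle\frac2{J+1}\Big\rangle\le\frac2{0.64(m+1)}\le\frac{312.5}{b_0}~.
\]
Altogether,
\[
\langle D_\gamma(g_{\bm x})\rangle\le e^{1-b_0/100}+\frac{938\,\gamma}{b_0}+5550\,e^{-ka/40}~.
\]
Inserting this into Eq.~(\ref{Reduce}) proves Eq.~(\ref{Main1}).

\subsection{Perfect reflection at finite optical depth}

Now let $\gamma=0$ and $b_0\ge10^4$. Choose $a'=a$, $\Lambda=\lceil6ka\rceil$, $\alpha=2.5$ and $\epsilon=e^{-4.4ka}$. Then $2\tau\le\epsilon^2$ by Eq.~(\ref{Tail}), and $N\ge30d$ by Eq.~(\ref{Count}).

Reveal the atoms one at a time. Call an atom \textit{new} if its pattern is farther than $\epsilon$ from the span of the preceding patterns. There are fewer than $2d$ new atoms. Otherwise the Gram determinant of $2d$ of them, which is a product of squared distances, would exceed $\epsilon^{4d}$. But by the inequality of arithmetic and geometric means, its $d$ largest eigenvalues have product at most $2^d$ and the others have product at most $(2\tau^2)^d$. The determinant is thus at most $(2\tau)^{2d}\le\epsilon^{4d}$, a contradiction.

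Let $Z\subset B$ be the set of positions at which the next atom would be new. This set shrinks as atoms are added. As long as $|Z|>|B|/8$, each atom is new with conditional probability above $1/8$. The probability that $|Z|>|B|/8$ still holds after $24d$ atoms is therefore at most that of a binomial variable with parameters $(24d,1/8)$ being below $2d$. By Chernoff's bound this is at most $e^{-d/6}$. The probability that $B$ has fewer than $24d$ atoms is at most $e^{-0.6d}$. Hence
\begin{equation}\label{Good}
|Z|\le|B|/8
\end{equation}
for the final configuration, except with probability at most $2e^{-6(ka)^2}$.

Assume Eq.~(\ref{Good}) and fix $|\bm x|\le a/10$. Some line $\bm x+t\bm v$, with $|\bm v|=1$, meets $Z$ in a set of length at most $a$. If there were none, polar coordinates about $\bm x$ would give
\[
|Z|>2\pi\int_{-a/2}^{a/2}t^2dt=|B|/8~.
\]
The segment $|t|\le0.9a$ lies in $B$, so a part of it of length at least $0.8a$ lies in $B\setminus Z$.

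If $D_0(g_{\bm x})>0$, let $h$ be the normalized component of $g_{\bm x}$ orthogonal to all atomic patterns, and set $\varphi(t)=(h|g_{\bm x+t\bm v})$. Then $|\varphi(0)|^2=D_0(g_{\bm x})$, and $|\varphi|\le\epsilon$ on the part of the segment just found. The function $\varphi$ is entire, with $|\varphi(z)|\le e^{k|\mathrm{Im}z|}$. Poisson's inequality, applied to the bounded functions $\varphi(z)e^{\pm ikz}$ in the two half planes, gives
\[
\ln|\varphi(z)|\le|\mathrm{Im}z|\left[k+\frac1\pi\int\frac{\ln|\varphi(t)|}{|t-z|^2}\,dt\right]~.
\]
The integrand is nowhere positive. On the circle $|z|=a/10$ we have $|t-z|\le a$ for all $t$ in the segment. The bracket is therefore at most $k(1-0.8\times4.4/\pi)<-0.12k$.

Finally, $\ln|\varphi(0)|$ does not exceed the mean of $\ln|\varphi|$ on this circle, and the mean of $|\mathrm{Im}z|$ is $a/5\pi$. Thus $D_0(g_{\bm x})\le e^{-0.048ka/\pi}\le e^{-ka/70}$, and
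\[
\langle D_0(g_{\bm x})\rangle\le e^{-ka/70}+2e^{-6(ka)^2}~.
\]
With Eq.~(\ref{Reduce}) this proves Eq.~(\ref{Main2}) and completes the proof of Result~3.

\section{Discussion and conclusion}
\label{SecConc}

Consider a thermal lattice with $f=0.2$, $b=3400$, $ka=10^4$, $w=a/40$ and $\gamma=0$. Its mean density is about $10^{-2}k^3$. By Result~1, every local response in the transfer matrix model loses at least $1.9\times10^{-3}$ of the light. Equation~(\ref{Main1}) gives a mean loss below $3\times10^{-6}$ for the same sample. For this $f$, the exponential term in Eq.~(\ref{Main1}) falls below Eq.~(\ref{Floor}) at $b_0\approx800$. The constants are not optimized, and we have not determined the smallest depth at which perfect reflection becomes possible. Additional broadening does not destroy the effect. It contributes a loss of order $\gamma/b_0$, so the gain over the $1/b$ law persists for small $\gamma$.

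The two optima need very different resources. The profile (\ref{Profile}) depends only on the mean density, so the same control fields serve for every realization of the thermal cloud. The detunings (\ref{Recipe}) depend on all positions and must be applied atom by atom, before the atoms move. The example above contains about $4\times10^{10}$ atoms, far beyond present control. Result~3 thus establishes what disorder permits and is not an experimental proposal. It holds at the design frequency, for retroreflection and for linearly polarized two-level atoms. We have not estimated the bandwidth.

In summary, thermal disorder costs at most a factor of two in optical depth within the transfer matrix model, provided the light shift is shaped within each layer. The remaining loss of order $1/b$ comes from treating the diffuse waves of different atoms as independent. For discrete atoms these waves can be made to cancel without any periodic order, and the optical depth sets no lower bound on the loss once it exceeds a fixed value.

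\end{document}
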